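# Hamiltonians generating velocity-independent forces: a classification in every dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** A Hamiltonian of non-standard form can generate a force which depends on position alone and yet is not conservative. Yip and Cheung classified the analytic Hamiltonians generating velocity-independent forces in one dimension and, except for isotropic simple harmonic motion, in two. We remove both the restriction on the dimension and the exception. Every such Hamiltonian is given by one explicit formula in terms of its values over a single point, which are subject only to two linear conditions.

We also show that the force is always generated by an anisotropic quadratic Hamiltonian, in any dimension and on any domain. This conclusion holds without analyticity if the Hamiltonian is convex, if the Jacobian of the force has distinct eigenvalues somewhere, or if the dimension is two.

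*Keywords: curl forces, Hamiltonian dynamics, inverse problem of the calculus of variations*

## 1. Introduction

Let a particle of unit mass move in an open connected set $D\subseteq\mathbb R^n$ under a time-independent Hamiltonian $H(x,p)$. We say that $H$ *generates* the force $F$ if all its trajectories obey
$$\ddot x=F(x).$$
Berry and Shukla [2] observed that the anisotropic quadratic Hamiltonian
$$H=\tfrac12M^{-1}(p,p)+U(x),$$
with $M$ a constant non-degenerate symmetric form, generates the force determined by $M(F,dx)=-dU$. Such forces generally have a curl, and their dynamics remains under active study [3, 4]. Following [1], we call them *pseudo conservative*. We ask which other Hamiltonians generate velocity-independent forces, and whether any further forces arise.

The closest earlier work is that of Yip and Cheung [1], on analytic Hamiltonians. They answered the first question for $n=1$, and for $n=2$ when $F$ is not an isotropic simple harmonic motion $ax+b$. They showed that $F$ is pseudo conservative if $n\le2$ or $H^1_{dR}(D)=0$. They left the isotropic case and the classification for $n\ge3$ as open problems.

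The questions also belong to the inverse problem of the calculus of variations, which Douglas [5] solved locally for $n=2$. Higher dimensions have been studied through the Helmholtz conditions [6] and exterior differential systems [7], the latter giving local existence in the isotropic case. Criteria for uniqueness of the Lagrangian appear in [8, 9], and alternative Hamiltonians for one-dimensional systems and the planar oscillator in [10, 11]. As in [1], we require regularity at all velocities, including zero.

In section 3 we reduce the problem to one linear equation for the energy. In section 4 we solve it in every dimension (theorems 1–3), and in section 5 we specialise to isotropic simple harmonic motion. In section 6 we prove that the force is pseudo conservative with no condition on $n$ or $D$, and in several cases without analyticity (theorem 4).

## 2. Assumptions and Notations

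### 2.1 Regularity Assumptions

Write $V=\mathbb R^n$. Unless described as local, a Hamiltonian is $C^\infty$ on $D\times V^*$, and $p\mapsto v=\partial H/\partial p$ is a diffeomorphism onto $V$ at each $x$. As in [1], $H$ is *regular* if it is also analytic. It is *convex* if its Hessian in $p$ is positive definite.

We fix a base point $x_0\in D$ and denote the Jacobian of $F$ by $T(x)$.

### 2.2 The Energy Function

Let $E(x,v)=H(x,p(x,v))$, and let $L=p_iv^i-E$ be the Lagrangian. We write $\partial$ for position derivatives at fixed velocity and $\nabla$ for velocity derivatives. Put $g_{ij}=\nabla_jp_i=\nabla_i\nabla_jL$. Then
$$\nabla_iE=g_{ij}v^j,\qquad \nabla_i\nabla_jE=(1+v^k\nabla_k)g_{ij}.\tag{2.1}$$

A *gauge transformation* adds to $p$ a curl-free function of $x$. It is canonical and does not change $E$ or the force. We call $H$ *normalised* if $p=0$ at $v=0$. In that case $E$ determines $H$, since
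$$p_i(x,v)=\int_0^1(\nabla_iE)(x,sv)\,\frac{ds}{s}.\tag{2.2}$$
Conversely, any $E$ with $\nabla E(x,0)=0$ is the energy of the Lagrangian
$$L=-E(x,0)+\int_0^1\big[E(x,sv)-E(x,0)\big]\frac{ds}{s^2}.$$
It therefore defines a normalised Hamiltonian wherever (2.2) is invertible.

### 2.3 Symmetric Products and Differential Operators

We multiply vectors in the symmetric algebra of $V$, writing $a\odot b$, or juxtaposition inside a multilinear form. Elements of $S^2V$ are symmetric matrices. Thus $v^2=v\odot v$ is the matrix $vv^T$, and $Q\ge0$ means that $Q$ is positive semidefinite. We use the operator norm, and $\mathbb 1$ is the identity matrix. A symmetric $m$-linear form is a linear functional on $S^mV$, and Taylor series are written $h(v)=\sum_mh_m(v^m)$.

For $Q\in S^2V$ define
$$\nabla_Q=Q^{ij}\nabla_i\nabla_j,\qquad I_rf(v)=\int_0^1s^rf(sv)\,ds,\qquad \Lambda_Q=\tfrac12I_0\nabla_Q.$$
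Since $\nabla_QI_r=I_{r+2}\nabla_Q$, we have
$$\Lambda_{Q_1}\cdots\Lambda_{Q_j}=2^{-j}I_0I_2\cdots I_{2j-2}\nabla_{Q_1}\cdots\nabla_{Q_j}.\tag{2.3}$$
In particular the $\Lambda_Q$ commute. They annihilate affine functions, and
$$\Lambda_Q\big[h_m(v^m)\big]=\tfrac m2\,h_m(v^{m-2}Q)\qquad(m\ge2).\tag{2.4}$$
As $I_0$ is the inverse of $1+v^k\nabla_k$, equation (2.1) gives $g(Q)=2\Lambda_QE$.

## 3. General Results

### 3.1 A Single Linear Equation

The necessary conditions in the next lemma are forms of the Helmholtz conditions, and appear in [1, section 3]. What we need is that one of them is a closed equation for $E$ and is also sufficient.

**Lemma 1.** *If $H$ generates $F$, then a gauge transformation normalises $H$, and $g(Ta,b)=g(a,Tb)$ at every $(x,v)$. A normalised $H$ generates $F$ if and only if*
$$\partial_aE=-2\Lambda_{F\odot a}E\qquad\text{for all }a\in V.\tag{3.1}$$

*Proof.* Equation (3.1) says that $\partial_iE=-g_{ij}F^j$. By the Euler–Lagrange equations, $H$ generates $F$ exactly when
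$$g_{ij}F^j+v^k\partial_kp_i-\partial_iL=0.\tag{3.2}$$
With $\beta_{ki}=\partial_kp_i-\partial_ip_k$, this is the same as $g_{ij}F^j+\partial_iE+v^k\beta_{ki}=0$.

Suppose that (3.2) holds. Applying $\nabla_j$ gives
$$F^k\nabla_jg_{ik}+v^k\partial_kg_{ij}+\beta_{ji}=0.$$
The first two terms are symmetric in $i,j$, so $\beta=0$. Hence $p(x,0)$ is curl-free and (3.1) holds. Moreover $\partial_jg_{ik}=\nabla_k\partial_jp_i$ is symmetric in $i,j$. Applying $\partial_j$ to $\partial_iE=-g_{ik}F^k$ now shows that $g_{ik}\partial_jF^k$ is symmetric.

Conversely, (3.1) makes $\nabla_k\partial_iE=-F^j\nabla_kg_{ij}$ symmetric in $i,k$. By (2.2) we get $\beta=0$, and (3.2) follows. ∎

The proof also applies locally, on a ball about $v=0$.

Let $\mathcal K\subseteq S^2V$ be the span of the elements
$$u_{ab}(y)=(T(y)a)\odot b-a\odot(T(y)b),\qquad a,b\in V,\ y\in D.$$
For regular $H$, the following lemma is equivalent to [1, corollary 2].

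**Lemma 2.** *If $H$ generates an analytic force, then $\nabla_uE=0$ for all $u\in\mathcal K$.*

*Proof.* By lemma 1 and (2.1), the field $u=u_{ab}$ satisfies $\nabla_{u(x)}E(x,\cdot)=0$ for every $x$. This property passes from $u$ to $\partial_cu$, because (3.1) gives
$$\nabla_{\partial_cu}E=-\nabla_u\partial_cE=I_2\nabla_{F\odot c}\nabla_uE=0.$$
By analyticity, the derivatives of the $u_{ab}$ at any one point span $\mathcal K$. ∎

### 3.2 The Wave Average

Let $\rho$ be the distribution with $\langle\rho,e^{i\eta\cdot z}\rangle=\cos|\eta|$. This is the classical propagator of the wave equation at time $1$, and it is supported in the closed unit ball (see [12]). For $f\in C^\infty(V)$ and $Q\ge0$ put
$$\mathcal Cf(Q)=\big\langle\rho,\;z\mapsto f(Q^{1/2}z)\big\rangle.$$
This function is continuous on $Q\ge0$ and smooth on $Q>0$. It is analytic on $Q>0$ if $f$ is analytic.

Let $\mu$ be the probability measure on the unit ball with density proportional to $(1-|z|^2)^{(n+1)/2}$. Under $\mu$, the variable $|z_1|$ has a polynomial density $w(s)$ on $[0,1]$, proportional to $(1-s^2)^n$.

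**Lemma 3.** *The following identities hold.*

1. *If $f(v)=\psi(\eta\cdot v)$, then $\mathcal Cf(Q)=\frac12[\psi(s)+\psi(-s)]$, where $s^2=\eta^TQ\eta$.*
2. *$\mathcal Cf(v^2)=\frac12[f(v)+f(-v)]$.*
3. *For $Q>0$, the derivative of $\mathcal Cf$ in the direction $\delta\in S^2V$ is $\mathcal C\Lambda_\delta f$.*
4. *$\int f(Q^{1/2}z)\,d\mu(z)=\int_0^1\mathcal Cf(s^2Q)\,w(s)\,ds$.*

*Proof.* Expanding $\cos|\eta|$ shows that $\mathcal C$ sends $(\eta\cdot v)^{2k}$ to $(\eta^TQ\eta)^k$ and sends odd powers to zero. Each identity is then immediate for powers of linear forms. These span the polynomials, which are dense in $C^\infty$, and both sides of each identity are continuous in $f$ (or $\psi$). ∎

### 3.3 Transport along Paths

For a piecewise smooth path $\gamma$ in $D$ put
$$P_\gamma=-2\int_\gamma F\odot dx\in S^2V.$$
For $n=1$ this is twice the change in potential. Write $\Phi_x=\mathcal C[E(x,\cdot)]$.

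**Lemma 4.** *If $H$ generates $F$ and $\gamma$ runs from $x_0$ to $x$, there is a constant $c_\gamma$ such that*
$$\Phi_x(Q)=\Phi_{x_0}(Q+P_\gamma)\qquad\text{whenever }Q\ge c_\gamma\mathbb 1.$$

*Proof.* Let $P(t)$ be the integral along $\gamma$ up to time $t$. Equation (3.1) reads $\frac d{dt}E(\gamma(t),\cdot)=\Lambda_{\dot P}E$. By lemma 3(3), the quantity $\Phi_{\gamma(t)}(Q+P_\gamma-P(t))$ has zero derivative as long as its argument is positive definite. For large $Q$ this holds along the whole path. ∎

No analyticity was used in this lemma.

## 4. The Problem in $n$ Dimensions

In this section $F$ is analytic. For $x=x_0+y$ near $x_0$, let
$$P(x)=-2\int_0^1F(x_0+ty)\odot y\,dt.$$

**Definition 1.** An analytic function $h:V\to\mathbb R$ is *admissible* for $F$ if

- **(A1)** $\nabla_uh=0$ for all $u\in\mathcal K$;
- **(A2)** $\sum_{k\ge0}\binom{k+1/2}{k}h_{2k+1}\big(P(x)^ke\big)=0$ for all $e\in V$ and all $x$ near $x_0$.

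Both conditions are linear, and (A2) is vacuous for even $h$. Condition (A1) says that each Taylor coefficient is *balanced*: any $T(y)$ may be moved from one of its arguments to another.

**Theorem 1.** *In any dimension, a regular Hamiltonian generates $F$ if and only if, after a gauge transformation, it is normalised and*
$$E(x,\cdot)=\exp\big(\Lambda_{P(x)}\big)h\tag{4.1}$$
*near $\{x_0\}\times V$ for some admissible $h$. Near $v=0$ this reads*
$$E(x,v)=\sum_{m\ge0}\ \sum_{0\le j\le m/2}\binom{m/2}{j}\,h_m\big(v^{m-2j}P(x)^j\big).\tag{4.2}$$
*The function $h=E(x_0,\cdot)$ determines $H$ everywhere, up to gauge. Conversely, every admissible $h$ with invertible Hessian at $0$ defines by (4.1) a local analytic Hamiltonian generating $F$ near $x=x_0$, $v=0$.*

Formula (4.2) is the binomial expansion of $h\big(\sqrt{v^2+P}\big)$ with the negative powers of $v$ omitted. For Hamiltonians which are even in $p$, it has a closed form on the whole domain. Let
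$$\Omega=\{Q+P_\gamma:\ Q\ge0,\ \gamma\text{ starts at }x_0\}\subseteq S^2V.$$
We call a function on $\Omega$ analytic if it extends analytically near each point.

**Theorem 2.** *A regular Hamiltonian which is even in $p$ generates $F$ if and only if*
$$E(x,v)=\Phi(v^2+P_\gamma)\tag{4.3}$$
*for all $(x,v)$ and all paths $\gamma$ from $x_0$ to $x$, where $\Phi$ is analytic on $\Omega$ and $\partial^2\Phi/\partial Q^{ij}\partial Q^{kl}$ is symmetric in all four indices. If $F$ has a zero at which $T$ is invertible, then every normalised regular Hamiltonian generating $F$ is even in $p$.*

The third theorem describes the building blocks. Put $g_0=g(x_0,0)$.

**Theorem 3.** *Let $H$ be regular and generate $F$. There is a linear surjection $x\mapsto(x_1,\dots,x_k)$ of $V$ onto a sum $V_1\oplus\dots\oplus V_k$, with $k\ge0$, such that each $x_\alpha$ locally obeys a closed equation $\ddot x_\alpha=F_\alpha(x_\alpha)$ and, near $\{x_0\}\times V$,*
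$$E=\tfrac12g_0(v,v)+U(x)+\sum_\alpha E^\alpha(x_\alpha,v_\alpha),\qquad dU=-g_0(F,dx).\tag{4.4}$$
*Here $E^\alpha$ is given by (4.1) for the force $F_\alpha$ and an admissible $h^\alpha=O(|v_\alpha|^3)$. The Jacobians of $F_\alpha$ generate a commutative local algebra $A_\alpha$, with maximal ideal $\mathfrak m_\alpha$. Each block is of one of two types.*

1. *'Algebraic'. We have $V_\alpha\cong A_\alpha$ and, near $v=0$,*
$$E^\alpha=\sum_{j\ge2}\lambda_j\big((v_\alpha^2+P_\alpha)^j\big),\qquad P_\alpha=-2\int F_\alpha\,dx_\alpha,$$
*where the products are taken in $A_\alpha$ and the $\lambda_j$ are real linear functionals on $A_\alpha$.*
2. *'Oscillator'. There are constants $a\in A_\alpha$ and $b\in V_\alpha$ with $F_\alpha-ax_\alpha-b\in\mathfrak m_\alpha V_\alpha$ throughout $D$.*

*If $H$ is convex, then after a linear change of coordinates and a gauge transformation it is, locally in $x$, a sum of independent Hamiltonians. Each summand is anisotropic quadratic, is one-dimensional, or generates an isotropic simple harmonic motion.*

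For $n=2$, two one-dimensional blocks give the separable class of [1], and the algebra $\mathbb R[\epsilon]/(\epsilon^2)$ gives the Seesaw class. The algebra $\mathbb R$ acting on $\mathbb R^2$ is the case excluded there.

### 4.1 Proof of Theorem 1

We first check convergence. Let $h$ be analytic and let $B$ be a closed ball about $0$. For some $\varepsilon>0$, the function $h$ is holomorphic and bounded on the complex $2\varepsilon$-neighbourhood of $B$. On the $\varepsilon$-neighbourhood, which is convex, Cauchy's estimates give
$$|\nabla_Q^jh|\le C\,(2j)!\,(c\|Q\|)^j.$$
The operator $I_r$ has norm at most $1/(r+1)$ in the supremum norm. By (2.3),
$$\frac{|\Lambda_Q^jh|}{j!}\le C(c\|Q\|)^j.$$
Thus $\exp(\Lambda_Q)h$ is analytic in $(Q,v)$ near $\{0\}\times B$. Formula (4.2) follows from (2.4).

Now let $h$ satisfy (A1), and put $\tilde E=\exp(\Lambda_{P(x)})h$. By (2.3), $\Lambda_u\tilde E=0$ for $u\in\mathcal K$. Working modulo $\mathcal K$, with $F$ and $T$ evaluated at $x_0+ty$ in the integrands,
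$$\partial_aP=-2\int_0^1\big[t\,(Ta)\odot y+F\odot a\big]dt\equiv-2\int_0^1\frac d{dt}\big[t\,F\odot a\big]dt=-2F(x)\odot a.$$
Since $\partial_a\tilde E=\Lambda_{\partial_aP}\tilde E$, the function $\tilde E$ solves (3.1). By (4.2), its velocity derivative at $v=0$ in the direction $e$ is the sum in (A2).

Suppose that a regular $H$ generates $F$. Normalise it and put $h=E(x_0,\cdot)$. Lemma 2 gives (A1). Both $E$ and $\tilde E$ solve (3.1), which expresses every position derivative at $x_0$ in terms of $h$. They are analytic, so they agree near $\{x_0\}\times V$. Then $\nabla E(x,0)=0$ gives (A2). Analytic continuation and (2.2) show that $h$ determines the normalised $H$.

Conversely, if a regular normalised $H$ satisfies (4.1), then (3.1) holds on an open set and hence everywhere. By lemma 1, $H$ generates $F$.

Finally, for any admissible $h$ we have $\nabla\tilde E(x,0)=0$, and the map (2.2) has derivative $\nabla^2h(0)$ at $(x_0,0)$. The last assertion therefore follows from the inverse function theorem and lemma 1. ∎

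### 4.2 Proof of Theorem 2

Suppose that $H$ generates $F$. For a path $\gamma$ ending at $x$, set
$$\Phi(Q+P_\gamma)=\Phi_x(Q).$$
To see that this is well defined, let $Q+P_\gamma=Q'+P_{\gamma'}$, where $\gamma'$ ends at $x'$. By lemma 4, $\Phi_x(Q+t\mathbb 1)=\Phi_{x'}(Q'+t\mathbb 1)$ for large $t$. Both sides are analytic for $t>0$ and continuous at $0$, so they agree at $t=0$. As $E$ is even in $v$, lemma 3(2) gives (4.3).

For analyticity at $R=Q+P_\gamma$, put $f=E(x,\cdot)$ and
$$G(\delta)=\mathcal C\big[\exp(\Lambda_\delta)f\big](Q).$$
This is analytic near $\delta=0$ by subsection 4.1. For small $\delta>0$, lemma 3(3) shows that $\mathcal C[\exp(\Lambda_{(1-t)\delta})f](Q+t\delta)$ is constant for $t\in[0,1]$. Hence $G(\delta)=\Phi(R+\delta)$. If $\delta$ is any small matrix with $R+\delta\in\Omega$, then $G(\delta+t\mathbb 1)=\Phi(R+\delta+t\mathbb 1)$ for small $t>\|\delta\|$. Continuation to $t=0$ shows that $G$ extends $\Phi$. The symmetry of the Hessian follows from lemma 3(3) and (2.3).

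Conversely, assume (4.3) and put $\hat g=2\,d\Phi(v^2+P_\gamma)$. Then $\nabla_iE=\hat g_{ij}v^j$, and $\nabla_k\hat g_{ij}$ is totally symmetric. Thus $\nabla_i\nabla_jE=(1+v^k\nabla_k)\hat g_{ij}$, and $\hat g=g$ by (2.1). Prolonging $\gamma$ in the direction $a$ gives $\partial_aE=-g(F,a)$, which is (3.1). An even Hamiltonian is normalised, so lemma 1 applies.

For the last assertion, take $x_0$ at the zero and write $T_0=T(x_0)$. Then $P=-(T_0y)\odot y+O(|y|^3)$. Suppose that $h_{2k+1}$ is the first non-zero odd coefficient of $h$. By (A1), the terms of degree $2k$ in (A2) give $h_{2k+1}(y^{2k}\,T_0^ke)=0$ for all $y$ and $e$. This is impossible when $T_0$ is invertible. Hence $h$ is even, and so are $E$ and $H$. ∎

### 4.3 Proof of Theorem 3

We use the commutativity argument familiar from Harrison's theory of forms of higher degree [13]. Let $T$ and $T'$ be two values of the Jacobian and let $m\ge3$. Suppressing any further arguments, (A1) gives
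$$h_m(TT'a,b,c)=h_m(T'a,Tb,c)=h_m(a,Tb,T'c)=h_m(Ta,b,T'c)=h_m(T'Ta,b,c).$$
Let $V_0$ be the smallest subspace which is invariant under all $T(y)$ and contains the images of their commutators. The kernel of a balanced form is invariant, so $h_m$ descends to $V/V_0$.

On $V/V_0$ the $T(y)$ generate a commutative unital algebra. It is a product of local algebras $A_\alpha$, and its idempotents split $V/V_0=\bigoplus V_\alpha$. Idempotents can be moved between arguments, so $h_m$ vanishes when two arguments lie in different blocks. Therefore
$$h(v)=h(0)+\tfrac12g_0(v,v)+\sum_\alpha h^\alpha(v_\alpha),\tag{4.5}$$
where each $h^\alpha=O(|v_\alpha|^3)$ is balanced over $A_\alpha$. It is analytic on all of $V_\alpha$, being the restriction of $h$ to a lift of $V_\alpha$, less a quadratic polynomial.

The component $F_\alpha$ has derivative $a\mapsto Ta_\alpha$, so locally it depends only on $x_\alpha$. Applying (4.1) to (4.5) gives (4.4). The terms linear in $v$ from different blocks are independent, so each $h^\alpha$ satisfies (A2).

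Fix $\alpha$. The residue field $\Bbbk=A_\alpha/\mathfrak m_\alpha$ is $\mathbb R$ or $\mathbb C$. Let $\tau(x)\in\Bbbk$ be the residue of $T(x)$, and let $\xi:V\to V_\alpha/\mathfrak m_\alpha V_\alpha$ be the projection. Then $\partial_b(\xi F)=\tau\,\xi(b)$. If $\tau$ is constant, integration shows that the block is of oscillator type.

Suppose that $\tau$ is not constant. The symmetry of second derivatives gives
$$(\partial_a\tau)\,\xi(b)=(\partial_b\tau)\,\xi(a).$$
If the image of $\xi$ had dimension at least two over $\Bbbk$, we could choose $\xi(b)\notin\Bbbk\,\xi(a)$ for each $a$, and conclude that $d\tau=0$. So the dimension is one. By Nakayama's lemma the faithful module $V_\alpha$ is cyclic, and hence isomorphic to $A_\alpha$.

A balanced form on $A_\alpha$ is a linear functional of the product of its arguments. Thus $E^\alpha=\sum_m\nu_m(x)(v_\alpha^m)$ with $\nu_m(x)\in A_\alpha^*$. Equations (3.1) and (2.4) give
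$$\partial_a\nu_m(v_\alpha^m)=-(m+2)\,\nu_{m+2}(F_\alpha a_\alpha v_\alpha^m).$$
As $\xi F$ is analytic and not identically zero, $F_\alpha$ is a unit on a dense set. Starting from $\nu_1=0$, induction gives $\nu_m=0$ for all odd $m$. Formula (4.2) now shows that the block is algebraic.

Finally let $H$ be convex. The $T(y)$ are self-adjoint for the inner product $g_0$, so they preserve $V_0^\perp\cong V/V_0$ and are simultaneously diagonalisable there. Hence each $A_\alpha=\mathbb R$, and $V=V_0\oplus\bigoplus V_\alpha$ is an orthogonal invariant splitting. Both $F$ and $U$ split with it. The mixed derivatives of $E$ between different summands vanish near $x_0$, and hence everywhere, and (2.2) splits $H$. The summand on $V_0$ is quadratic, the algebraic blocks are one-dimensional, and the oscillator blocks have $F_\alpha=ax_\alpha+b$ with $a$ real. ∎

### 4.4 Examples

Let $A$ be a finite-dimensional commutative local algebra with residue field $\mathbb R$. Suppose it has a functional $\lambda$ for which $\lambda(ab)$ is a non-degenerate pairing. Take a regular one-dimensional Hamiltonian $\eta(x,p)$ generating a force $f$, and extend it to $x,p\in A$ by Taylor expansion in the nilpotent parts. With momentum and position paired by $\lambda$, the Hamiltonian
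$$H=\lambda\big(\eta(x,p)\big)$$
is regular and gives $\ddot x=f(x)$ in $A$. If $f$ is not affine, the Jacobians generate $A$. So every such algebra occurs in theorem 3.

The blocks need not be direct summands. For any analytic $W(x,z)$, the Hamiltonian
$$H=p_xp_y+\tfrac12p_z^2+xy+W(x,z)-\tfrac13p_y^4-2x^2p_y^2+x^4$$
generates $F=(-x,\,-y-\partial_xW,\,-\partial_zW)$. Its block $E^1=(v_x^2+x^2)^2$ belongs to an oscillator which drives the other two coordinates.

## 5. Isotropic Simple Harmonic Motion

Let $F=ax+b$ with $a$ a scalar, and put $F_0=F(x_0)$. Then $\mathcal K=0$ and $P=-y\odot(2F_0+ay)$. Collecting the terms of degree $d$ in (A2) and setting $e=y$, which loses nothing by symmetry, gives the following.

**Corollary 1.** *For $F=ax+b$ in any dimension, the even part of an admissible $h$ is arbitrary. The odd part is restricted exactly by the identities*
$$\sum_{d/2\le k\le d}(-1)^k\binom{k+1/2}{k}\binom{k}{d-k}a^{d-k}\,h_{2k+1}\big((2F_0)^{2k-d}y^{d+1}\big)=0\qquad(d\ge0,\ y\in V).$$

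There are three cases.

1. If $F\equiv0$, the only condition is $h_1=0$, and the normalised $H$ is a function of $p$.
2. If $F_0=0$ and $a\ne0$, the odd part vanishes.
3. If $F_0\ne0$, take $F_0$ as the first basis vector. The identities determine recursively those monomials of $h_{2d+1}$ which have degree at least $d$ in the first coordinate. They impose nothing on the other monomials.

For the oscillator on the whole space, the answer is a single integral.

**Corollary 2.** *A normalised regular Hamiltonian on $D=\mathbb R^n$ generates $F=-x$ if and only if*
$$E(x,v)=\frac1{2\pi}\int_0^{2\pi}\Psi(v\cos\theta+x\sin\theta)\,d\theta\tag{5.1}$$
*for an even analytic function $\Psi$ on $\mathbb R^n$.*

*Proof.* Take $x_0=0$, so that $h$ is even and $E=\sum h_{2k}\big((v^2+x^2)^k\big)$ near the origin. In the symmetric algebra, the mean of $(v\cos\theta+x\sin\theta)^{2k}$ is $c_k(v^2+x^2)^k$, where $c_k=4^{-k}\binom{2k}{k}$. So (5.1) holds near the origin exactly when $\Psi_{2k}=h_{2k}/c_k$.

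Given $\Psi$, we obtain $h$ by setting $x=0$. Given $h$, Schlömilch's inversion formula
$$\Psi(v)=h(0)+\int_0^{\pi/2}v^i(\nabla_ih)(v\sin\theta)\,d\theta$$
gives an analytic function on $\mathbb R^n$ with these coefficients. The identity (5.1) then extends by analyticity. ∎

### 5.1 An Example

If $\Psi=v^i\nabla_i\Theta$, comparison of coefficients shows that $g$ is the mean of $(\nabla^2\Theta)(v\cos\theta+x\sin\theta)$. So every even analytic $\Theta$ with $\nabla^2\Theta\ge\mathbb 1$ gives a regular convex Hamiltonian. For instance, $h=\frac12|v|^2+3|v|^4$ gives
$$E=\tfrac12\big(|v|^2+|x|^2\big)+3\big(|v|^2+|x|^2\big)^2-4\big(|x|^2|v|^2-(x\cdot v)^2\big).$$
The last bracket is the squared angular momentum.

## 6. Pseudo Conservative Forces

**Theorem 4.** *Let $D\subseteq\mathbb R^n$ be any open connected set, and let a $C^\infty$ Hamiltonian $H$ generate $F$. Assume one of the following:*

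- *(a) $H$ is analytic;*
- *(b) $H$ is convex;*
- *(c) $T$ has a cyclic vector at some point, for example because its eigenvalues there are distinct;*
- *(d) $n\le2$.*

*Then $M(F,dx)=-dU$ for a constant non-degenerate symmetric form $M$ and a single-valued function $U$ on $D$. In case (b), $M$ can be taken positive definite.*

The argument of [1] rests on the fact that the affine span of $g(x,\cdot)$ does not depend on $x$. This fails for smooth Hamiltonians. For $n=1$, take $E=\phi(v^2+x^2)$, where $\phi'>0$ is constant on $[1,\infty)$ but not on $[0,1]$. Then $g(x,\cdot)$ is constant for $|x|\ge1$ but not for $x=0$. We shall use lemma 4 instead.

### 6.1 Averaging over the Periods

Let $\Pi\subseteq S^2V$ be the span of the $P_\gamma$ over all loops $\gamma$ at $x_0$. The form $M(F,dx)$ is exact precisely when $M$ annihilates $\Pi$. Our task is to find such an $M$ which is non-degenerate.

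Choose loops whose periods $\pi_1,\dots,\pi_r$ form a basis of $\Pi$, and put $\ell=\sum\|\pi_i\|$. Write $h=E(x_0,\cdot)$ and $\Phi=\mathcal Ch$. In the rest of this section, $g$ means $g(x_0,\cdot)$. By lemma 4 there is $c>\ell$ such that
$$\Phi(Q\pm\pi_i)=\Phi(Q)\qquad\text{for }Q\ge c\mathbb 1.\tag{6.1}$$
For a function $f$ of velocity, define
$$\langle f\rangle=\int_{[0,1]^r}\mathcal Cf\Big((c+\ell)\mathbb 1+\sum t_i\pi_i\Big)\,dt.$$
This average fixes constants. Lemma 3(3) gives $\mathcal Cg=2\,d\Phi$. Integrating first in $t_i$ and using (6.1), we obtain
$$\langle g\rangle(\pi_i)=0\qquad\text{for every }i.\tag{6.2}$$

The distribution $\rho$ is not positive in general, so non-degeneracy needs proof. Put $K(v)=g_0^{-1}g(v)$. The complex case of the next lemma adapts Case 1 of the planar classification in [1].

**Lemma 5.** *Let $\Bbbk$ be $\mathbb R$ or $\mathbb C$, and let $\xi:V\to\Bbbk$ be a real-linear surjection. If $\xi K(v)=\kappa(v)\xi$ for all $v$, with $\kappa(v)\in\Bbbk$, then $\langle\kappa\rangle\ne0$.*

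*Proof.* The matrix $K$ is the derivative of the diffeomorphism $f=g_0^{-1}p(x_0,\cdot)$ of $V$. By hypothesis $\xi\circ f=f_1\circ\xi$, where the derivative of $f_1$ at $\xi v$ is multiplication by $\kappa(v)$. Also $\kappa$ never vanishes, and $\kappa(0)=1$.

If $\Bbbk=\mathbb R$, then $\kappa$ is a positive function of $\xi v$, and $\langle\kappa\rangle>0$ by lemma 3(1).

If $\Bbbk=\mathbb C$, then $f_1$ is entire with discrete fibres. The fibres of $\xi\circ f$ are connected because $f$ is a homeomorphism, so $f_1$ is injective. It is therefore affine, and $\kappa\equiv1$. ∎

### 6.2 Case (a)

The decomposition (4.5) gives
$$g=g_0+\sum_\alpha g^\alpha,\qquad g^\alpha=I_0\nabla^2h^\alpha,\qquad g^\alpha(0)=0.$$
Put $\Phi^\alpha=\mathcal Ch^\alpha$, regarding $h^\alpha$ as a function on $V$. Then $d\Phi^\alpha=\frac12\mathcal Cg^\alpha$ takes values in the forms pulled back from $V_\alpha$. These spaces are independent for different $\alpha$, so (6.1) makes each $d\Phi^\alpha$ separately periodic for large $Q$.

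We claim that oscillator blocks contribute nothing to (6.2). Fix such a block and one period $\pi=\pi_i$, and write $F_\alpha=ax_\alpha+b+N(x)$ with $N(x)\in\mathfrak m_\alpha V_\alpha$. Around a loop, the integral of $b\odot dx_\alpha$ vanishes, and
$$\oint(ax_\alpha)\odot dx_\alpha=\tfrac12\oint\big[(ax_\alpha)\odot dx_\alpha-x_\alpha\odot(a\,dx_\alpha)\big].$$
The right-hand side is annihilated by every balanced form. So $\nabla_\pi$ acts on $h^\alpha$ as an element of $(\mathfrak m_\alpha V_\alpha)\odot V_\alpha$. If $\mathfrak m_\alpha^q=0$, moving all the nilpotent factors to one argument gives $\nabla_\pi^qh^\alpha=0$.

By (2.3) and lemma 3(3), $d\Phi^\alpha(Q+t\pi)$ is then a polynomial in $t$ of degree less than $q$. For large $Q$ it takes the same value at $t=0,1,\dots,q$, so it is constant. By the symmetry of second derivatives, $d\Phi^\alpha(Q)(\pi)$ is independent of $Q$ for large $Q$, and by analyticity for all $Q>0$. Letting $Q\to0$ shows that its value is $\frac12g^\alpha(0)(\pi)=0$. This proves the claim.

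It follows from (6.2) that
$$M=g_0+\sum_{\alpha\text{ algebraic}}\langle g^\alpha\rangle$$
annihilates $\Pi$.

It remains to show that $M$ is non-degenerate. Each $K_\alpha(v)=g_0^{-1}g^\alpha(v)$ commutes with all $T(y)$, since both forms are balanced. It vanishes on $V_0$. The map it induces on $V/V_0$ commutes with the idempotents, so it preserves $V_\alpha$ and vanishes on the other blocks. On an algebraic block it is multiplication by some $\kappa_\alpha(v)\in A_\alpha$.

Apply lemma 5 to the projection $V\to A_\alpha\to A_\alpha/\mathfrak m_\alpha$. It shows that $1+\langle\kappa_\alpha\rangle$ has non-zero residue, and so is a unit. Thus $g_0^{-1}M$ is the identity on $V_0$ and is invertible on $V/V_0$, as required.

### 6.3 Case (b)

Suppose that no positive definite form annihilates $\Pi$. Separating the annihilator of $\Pi$ from the open cone of positive definite forms, we find a non-zero $u=\sum u_i\pi_i\in\Pi$ with $u\ge0$.

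First we show that $\Phi$ is bounded in the direction $u$. Put $\lambda(t)=\sum\lfloor tu_i\rfloor\pi_i$, so that $\|tu-\lambda(t)\|\le\ell$. Let $Q\ge(c+2\ell)\mathbb 1$. For $0\le t\le\sigma$ we have
$$Q+\sigma u-\lambda(t)\ge Q-\ell\mathbb 1.$$
Increase $t$ from $0$ to $\sigma$ in steps so small that each $\lfloor tu_i\rfloor$ changes by at most one. Each step adds distinct terms $\pm\pi_i$, and all intermediate matrices are at least $c\mathbb 1$. Hence (6.1) gives
$$\Phi(Q+\sigma u)=\Phi\big(Q+\sigma u-\lambda(\sigma)\big).\tag{6.3}$$
The last argument lies within distance $\ell$ of $Q$. So the left-hand side is bounded for $\sigma\ge0$, locally uniformly in $Q$.

Next we use convexity. Subtract a constant so that $h(0)=0$. By (2.1), $h$ increases along every ray from $0$. It also tends to infinity with $|v|$, since $H(x_0,\cdot)$ is strictly convex with a minimum and $v\mapsto p$ is proper. Put $\Sigma_\sigma=\mathbb 1+\sigma u$ and
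$$m_\sigma(R)=\int h\big(R\,\Sigma_\sigma^{1/2}z\big)\,d\mu(z).$$
This is non-negative and increasing in $R$. For each $R>0$ it tends to infinity as $\sigma\to\infty$, by Fatou's lemma.

Let $s_0^2=c+2\ell$. For $R\ge s_0$, lemma 3(4) gives
$$m_\sigma(R)=q_\sigma(1/R)+\frac1R\int_{s_0}^R\Phi(s^2\Sigma_\sigma)\,w(s/R)\,ds,$$
where
$$q_\sigma(t)=t\int_0^{s_0}\Phi(s^2\Sigma_\sigma)\,w(st)\,ds.$$
By (6.3), the integral from $s_0$ to $R$ is bounded in $\sigma$ for each fixed $R$. Because $w$ is a polynomial, $q_\sigma$ is a polynomial of degree at most $2n+1$ with no constant term.

Fix a norm on this finite-dimensional space of polynomials. Since $m_\sigma(s_0)\to\infty$, we have $\|q_\sigma\|\to\infty$. Along a subsequence, $q_\sigma/\|q_\sigma\|$ converges to a non-zero polynomial $q$ with $q(0)=0$. Then
$$q(1/R)=\lim\frac{m_\sigma(R)}{\|q_\sigma\|}$$
is non-negative and non-decreasing for $R\ge s_0$, and tends to $0$ as $R\to\infty$. So it vanishes identically, which is a contradiction.

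### 6.4 Cases (c) and (d)

In case (c), take $x_0$ at the given point. By lemma 1, each $K(v)$ commutes with $T(x_0)$. As $T(x_0)$ has a cyclic vector, $K(v)$ and $\langle K\rangle$ are polynomials in $T(x_0)$.

For each eigenvalue of $T(x_0)$ choose a left eigenvector $\xi$, taken real when the eigenvalue is real. It satisfies the hypothesis of lemma 5, and the resulting numbers $\langle\kappa\rangle$ are the eigenvalues of $\langle K\rangle$. None of them vanishes. By (6.2), the form $M=\langle g\rangle$ has the required properties.

Case (c) includes $n=1$. For $n=2$, every non-scalar matrix has a cyclic vector. If instead $T$ is scalar everywhere, the symmetry of second derivatives forces $F=ax+b$, which is conservative. This completes the proof of theorem 4. ∎

## 7. Conclusion

The regular Hamiltonians generating velocity-independent forces are described in every dimension, with no exceptional force. The force is pseudo conservative (theorem 4), and the Hamiltonian is obtained from one admissible function of velocity by formula (4.1) (theorem 1). Theorem 2 gives a global closed form when the Hamiltonian is even in momentum, and theorem 3 gives the decomposition into blocks. This settles the first two problems listed at the end of [1].

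Two questions remain.

1. As in the one-dimensional theorem of [1], regularity is a hypothesis of our classification. We have not characterised the admissible $h$ whose local Hamiltonian extends to a regular one over a prescribed domain.
2. We have not proved theorem 4 for every smooth Hamiltonian. In the remaining case $n\ge3$, the Hamiltonian is non-analytic and of indefinite signature, and $T$ nowhere has a cyclic vector. Identity (6.2) still holds there, but we do not know whether a non-degenerate $M$ must exist.
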